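\documentclass[oneside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\opi}{\overline{\pi}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\e}{\epsilon}

\begin{document}

\begin{center}{\bfseries A Short Derivation of Brin's Presentations
\\ for the Braid Group on One Strand\footnote{AMS Classification
(2020): primary 20F05, secondary 20F36, 20F65}}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{4pt}

\section{Introduction}

In \cite{brin1}, Brin constructs a braided version \(BV\) of
Thompson's group \(V\) inside a larger group \(\widehat{BV}\).  In
Theorems 1 and 2 of \cite{brin2}, he gives infinite and finite
presentations of \(BV\), and shows that they become presentations of
\(V\) when the crossings are made into involutions.  We give a short
proof of both theorems, for both groups, with the same generators
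and relations.

The difficulty is to show that the infinite list of relations is
complete.  The proof in \cite{brin2} rewrites an arbitrary word in
the generators of \(BV\) into three parts and then adjusts the
heights of the parts until they match.  This takes nine lemmas, and
the argument also uses the theorem that proper quotients of
Thompson's group \(F\) are abelian.  Brady, Burillo, Cleary and
Stein \cite{bbcs} have a shorter proof, for essentially the mirror
image of the presentation.  They multiply three-part words by means
of four rewriting lemmas and estimates on numbers of carets.  Kodama
and Takano \cite{kt} follow that method for the cactus Thompson
group.

We rewrite in the generators of \(\widehat{BV}\) instead.  A word
that splits and braids the descendants of one strand can be
translated, letter by letter, into a word in the generators of
\(BV\).  One table shows that the relations of \(\widehat{BV}\)
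translate into exactly the relations proposed for \(BV\).  It
follows that the presented group consists of fractions of translated
words, and completeness is then immediate.  No heights have to be
matched, no carets have to be estimated, and nothing about the group
\(F\) is needed.  The same argument shows that the generators
generate and that the relations hold.

The tools are not new.  The translation is Reidemeister--Schreier
rewriting with the powers of \(\lambda_0\) as representatives, and
the identities behind it (Lemma \ref{Value}) are those that Brin
uses to find his generators.  The handling of fractions is Ore's.
Belk \cite{belk} describes \(V\) and \(BV\) as fundamental groups of
groupoids of fractions, and, as is noted in \cite{bbcs}, states the
presentation of \cite{bbcs} without proof.  In that language our
translation collapses a maximal tree, a device applied to groups of
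Thompson type in \cite{belk, brothier, mmn}.  Dehornoy
\cite{dehornoy} proves other presentations of \(F\) and \(V\) by the
related method of attaching a word to each tree.  The passage to
finitely many relations is a form of Thompson's argument, as in
\cite{cfp} and \cite{brin2}.

The next section recalls the construction of the groups from
\cite{brin1}.  No result proved in \cite{brin2} is used.

\section{The groups}

\subsection{The groups \(\widehat{V}\) and \(\widehat{BV}\)}

Both groups are generated by elements \(\lambda_i\) and
\(\sigma_i\), \(i\ge0\).  One thinks of \(\lambda_i\) as splitting
strand \(i\) in two, and of \(\sigma_i\) as crossing strands \(i\)
and \(i+1\).  Throughout, \(\e=\pm1\).  By Theorem 1 of
\cite{brin1}, the relations of \(\widehat{BV}\) are
\begin{alignat}{2}
\lambda_j\lambda_i&=\lambda_i\lambda_{j+1},
  &\qquad&j>i, \tag{H1}\label{H1}\\
\sigma_i^\e\lambda_j&=\lambda_j\sigma_i^\e,
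  &&j\ge i+2, \tag{H2}\label{H2}\\
\sigma_j^\e\lambda_i&=\lambda_i\sigma_{j+1}^\e,
  &&j>i, \tag{H3}\label{H3}\\
\sigma_i^\e\lambda_{i+1}&=\lambda_i\sigma_{i+1}^\e\sigma_i^\e,
  \tag{H4}\label{H4}\\
\sigma_i^\e\lambda_i&=\lambda_{i+1}\sigma_i^\e\sigma_{i+1}^\e,
  \tag{H5}\label{H5}\\
\sigma_i\sigma_j&=\sigma_j\sigma_i,
  &&j\ge i+2, \tag{H6}\label{H6}\\
\sigma_i\sigma_{i+1}\sigma_i&=\sigma_{i+1}\sigma_i\sigma_{i+1},
  \tag{H7}\label{H7}
\end{alignat}
and the relations of \(\widehat{V}\) are these together with
\begin{equation}
\sigma_i^2=1. \tag{H8}\label{H8}
\end{equation}

The two groups are constructed in \cite{brin1} as the groups of
right fractions of the Zappa--Sz\'ep products \(\mathcal F\bowtie
B_\infty\) and \(\mathcal F\bowtie S_\infty\), where \(\mathcal F\)
is the monoid of binary forests.  We need three facts that come with
this construction.
\begin{enumerate}
\item[(P1)] The submonoid \(\mathcal F\) generated by the
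\(\lambda_i\) is presented as a monoid by \eqref{H1}.
\item[(P2)] The subgroup generated by
\(\sigma_0,\ldots,\sigma_{n-1}\) is the braid group \(B_{n+1}\) in
\(\widehat{BV}\) and the symmetric group \(S_{n+1}\) in
\(\widehat{V}\).  Thus it is presented by the instances of
\eqref{H6} and \eqref{H7}, and for \(\widehat V\) also \eqref{H8},
that involve only these generators.
\item[(P3)] If \(T\beta=T'\beta'\), where \(T,T'\in\mathcal F\) and
\(\beta,\beta'\) lie in the subgroup generated by the \(\sigma_i\),
then \(T=T'\) and \(\beta=\beta'\).
\end{enumerate}

\subsection{The groups \(V\) and \(BV\)}

Call a word \(T\beta\) a \emph{braided tree of size} \(n\) if
\(T=\lambda_{i_1}\cdots\lambda_{i_n}\) with \(i_k<k\) for every
\(k\), and \(\beta\) is a word in
\(\sigma_0^{\pm1},\ldots,\sigma_{n-1}^{\pm1}\).  As in Section 7 of
\cite{brin1}, the subgroups \(BV\le\widehat{BV}\) and
\(V\le\widehat{V}\) consist of the elements \(uw^{-1}\) in which
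\(u\) and \(w\) are braided trees of the same size.

We treat the two cases together, and write \((\Gamma,\hG)\) for
either \((BV,\widehat{BV})\) or \((V,\widehat{V})\).

\section{Infinite presentations for \(V\) and \(BV\)}

\subsection{Generators and relations}

Brin's generators are the elements
\begin{equation}\label{Gens}
v_n=\lambda_0^{n+1}\lambda_1\lambda_0^{-n-2},\qquad
\pi_n=\lambda_0^{n+2}\sigma_1\lambda_0^{-n-2},\qquad
\opi_n=\lambda_0^{n+1}\sigma_0\lambda_0^{-n-1}
\end{equation}
for \(n\ge0\).  His ten families of relations for \(BV\) can be
collected as follows, where \(m\ge0\).
\begin{alignat}{2}
x_qv_m&=v_mx_{q+1},
  &\qquad&x\in\{v,\pi,\opi\},\ q>m, \tag{R1}\label{R1}\\
x_q\pi_m&=\pi_mx_q,
  &&x\in\{v,\pi,\opi\},\ q\ge m+2, \tag{R2}\label{R2}\\
\pi_mx_{m+1}\pi_m&=x_{m+1}\pi_mx_{m+1},
  &&x\in\{\pi,\opi\}, \tag{R3}\label{R3}\\
\pi_m^\e v_m&=v_{m+1}\pi_m^\e\pi_{m+1}^\e, \tag{R4}\label{R4}\\
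\opi_m^{\,\e}v_m&=\pi_m^\e\opi_{m+1}^{\,\e}. \tag{R5}\label{R5}
\end{alignat}
For \(V\) he adds
\begin{equation}
\pi_m^2=\opi_m^{\,2}=1. \tag{R6}\label{R6}
\end{equation}
Let \(G\) be the abstract group on the symbols \(v_n,\pi_n,\opi_n\)
with the relations \eqref{R1}--\eqref{R5}, and also \eqref{R6} if
\(\Gamma=V\).

\subsection{Translating words}

From now on an unqualified \emph{word} is a word in the letters
\(\lambda_i\) and \(\sigma_i^{\pm1}\).  The letters
\(\lambda_i^{-1}\) are not allowed.  The \emph{size} \(|w|\) of a
word \(w\) is its number of \(\lambda\)'s.

When \(w\) is read starting at level \(n\ge0\), the \emph{level} of
one of its letters is \(n\) plus the number of \(\lambda\)'s that
precede it.  The picture is that strands \(0,\ldots,k\) are present
at level \(k\).  We say that \(w\) is \emph{legal at} \(n\) if it
only uses strands that are present: each \(\lambda_i\) has level at
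least \(i\), and each \(\sigma_i^{\pm1}\) has level at least
\(i+1\).  In that case the \emph{translation} \([w]_n\) is obtained
by replacing each letter of level \(k\) according to the rules
\[
\lambda_0\mapsto1,\qquad
\sigma_0^\e\mapsto\opi_{k-1}^{\,\e},\qquad
\lambda_i\mapsto v_{k-i},\qquad
\sigma_i^\e\mapsto\pi_{k-1-i}^\e\qquad(i>0).
\]
A product \(uw\) is legal at \(n\) exactly when \(u\) is legal at
\(n\) and \(w\) is legal at \(n+|u|\), and then
\begin{equation}\label{Product}
[uw]_n=[u]_n\,[w]_{n+|u|}.
\end{equation}
When \(n=0\) we just say \emph{legal} and write \([w]\).  For
example, \([\lambda_0\sigma_0\lambda_1]=\opi_0v_0\).  The braided
trees are exactly the legal words in which every \(\lambda\) comes
before every \(\sigma\).

\begin{lemma}\label{Value}
If \(w\) is legal at \(n\), then the substitution \eqref{Gens} takes
\([w]_n\) to the element \(\lambda_0^nw\lambda_0^{-n-|w|}\) of
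\(\hG\).
\end{lemma}

\begin{proof}
By \eqref{Product} it suffices to check single letters.  The cases
\(\lambda_0\) and \(\sigma_0^\e\) are immediate.  For \(i>0\), the
relations \eqref{H1} and \eqref{H3} give
\(\lambda_i=\lambda_0^{1-i}\lambda_1\lambda_0^{i-1}\) and
\(\sigma_i=\lambda_0^{1-i}\sigma_1\lambda_0^{i-1}\).  Hence
\(\lambda_0^n\lambda_i\lambda_0^{-n-1}=v_{n-i}\) and
\(\lambda_0^n\sigma_i^\e\lambda_0^{-n}=\pi_{n-1-i}^\e\).
\end{proof}

\subsection{Translating relations}

The next lemma is the main calculation.

\begin{lemma}\label{Table}
\leavevmode
\begin{enumerate}
\item[(a)] In each of \eqref{H1}--\eqref{H7}, one side is legal at
\(n\) if and only if the other is.
\item[(b)] If both sides of one of the listed relations of \(\hG\)
are legal at \(n\), then their translations are equal in \(G\).
\item[(c)] The substitution \eqref{Gens} defines a homomorphism
\(\theta:G\to\hG\).
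\end{enumerate}
\end{lemma}

\begin{proof}
Read each relation starting at level \(n\), and define \(m\) and
\(q\) as in the table below.  In every row, each nonempty side of
the relation is legal exactly when \(m\ge0\).  This gives (a).  The
last two columns show the translation of the relation.
{\small
\[
\renewcommand{\arraystretch}{1.35}
\setlength{\arraycolsep}{3pt}
\begin{array}{c|c|c|c|c}
 & m & q & i>0 & i=0\\ \hline
\eqref{H1} & n{-}j & n{-}i
 & v_mv_{q+1}=v_qv_m
 & v_m=v_m\\
\eqref{H2} & n{-}j & n{-}1{-}i
 & \pi_q^\e v_m=v_m\pi_{q+1}^\e
 & \opi_q^{\,\e}v_m=v_m\opi_{q+1}^{\,\e}\\
\eqref{H3} & n{-}1{-}j & n{-}i
 & \pi_m^\e v_q=v_q\pi_m^\e
 & \pi_m^\e=\pi_m^\e\\
\eqref{H4} & n{-}1{-}i &
 & \pi_m^\e v_m=v_{m+1}\pi_m^\e\pi_{m+1}^\e
 & \opi_m^{\,\e}v_m=\pi_m^\e\opi_{m+1}^{\,\e}\\
\eqref{H5} & n{-}1{-}i &
 & \pi_m^\e v_{m+1}=v_m\pi_{m+1}^\e\pi_m^\e
 & \opi_m^{\,\e}=v_m\opi_{m+1}^{\,\e}\pi_m^\e\\
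\eqref{H6} & n{-}1{-}j & n{-}1{-}i
 & \pi_q\pi_m=\pi_m\pi_q
 & \opi_q\pi_m=\pi_m\opi_q\\
\eqref{H7} & n{-}2{-}i &
 & \pi_{m+1}\pi_m\pi_{m+1}=\pi_m\pi_{m+1}\pi_m
 & \opi_{m+1}\pi_m\opi_{m+1}=\pi_m\opi_{m+1}\pi_m\\
\eqref{H8} & n{-}1{-}i &
 & \pi_m^2=1
 & \opi_m^{\,2}=1
\end{array}
\]}%
The condition on \(i\) and \(j\) becomes \(q>m\) in rows \eqref{H1}
and \eqref{H2}, which give \eqref{R1}.  It becomes \(q\ge m+2\) in
rows \eqref{H3} and \eqref{H6}, which give \eqref{R2}.  (In rows
\eqref{H2} and \eqref{H3} the two values of \(\e\) give equivalent
relations.)  Row \eqref{H7} is \eqref{R3}, row \eqref{H4} is
\eqref{R4} and \eqref{R5}, and row \eqref{H8} is \eqref{R6}.  Row
\eqref{H5} comes from row \eqref{H4} for \(-\e\) by moving each
\(\pi\) and \(\opi\) across the equality.  This proves (b).

Conversely, every relation of \(G\) occurs in the table: take
\(i=1\) or \(i=0\) according to the column, and solve for \(n\) and,
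where it occurs, \(j\).  By Lemma \ref{Value}, every equality in the
table is true in \(\hG\).  This proves (c).
\end{proof}

\begin{lemma}\label{Sort}
\leavevmode
\begin{enumerate}
\item[(a)] For each legal word there is a braided tree with the same
size, the same value in \(\hG\), and the same translation in \(G\).
\item[(b)] If legal words \(u\) and \(w\) are equal in \(\hG\), then
\(|u|=|w|\), and \([u]=[w]\) in \(G\).
\end{enumerate}
\end{lemma}

\begin{proof}
The relations \eqref{H1}--\eqref{H7} preserve size.  So by
\eqref{Product} and Lemma \ref{Table}, applying one of them inside a
legal word leaves the word legal and does not change its translation
in \(G\).

(a) Every word \(\sigma_k^\e\lambda_l\) is the left side of one of
\eqref{H2}--\eqref{H5}, and each right side is one \(\lambda\)
followed by \(\sigma\)'s.  Use these relations to move the first
\(\lambda\) to the front, then the second \(\lambda\) to the second
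place, and so on.

(b) By (a) we may assume that \(u=T\beta\) and \(w=T'\beta'\) are
braided trees.  By (P3), \(T=T'\) and \(\beta=\beta'\) in \(\hG\).
By (P1), the words \(T\) and \(T'\) are connected by applications of
\eqref{H1}, so they have the same size \(n\) and \([T]=[T']\).  By
(P2) and Lemma \ref{Table}(b), the assignment
\(\sigma_i\mapsto[\sigma_i]_n\) extends to a homomorphism from
\(B_{n+1}\) or \(S_{n+1}\) to \(G\), so \([\beta]_n=[\beta']_n\).
Now apply \eqref{Product}.
\end{proof}

\subsection{Fractions}

The next lemma is the familiar fact that two binary trees lie in a
common larger tree.  We include a proof in terms of words.

\begin{lemma}\label{Ore}
If \(u\) and \(w\) are legal, then there are words \(a\) and \(b\)
so that \(ua\) and \(wb\) are legal and are equal in \(\hG\).
\end{lemma}

\begin{proof}
By Lemma \ref{Sort}(a) we may assume that \(u\) and \(w\) are
braided trees.  Since \(a\) and \(b\) may start with the inverses of
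the two braids, we may assume that \(u\) and \(w\) contain only
\(\lambda\)'s.

For such words, legal at any common level \(n\), we find \(a\) and
\(b\) containing only \(\lambda\)'s, with \(|a|=|w|\) and
\(|b|=|u|\), by induction on \(|u|+|w|\).  If one word is empty,
take \(a=w\) and \(b=u\).  If both are single letters, use
\eqref{H1} when they differ and take \(a=b=\lambda_0\) when they
agree.  Otherwise we may suppose that \(u=u_1u_2\) with both factors
nonempty.  Induction gives \(u_1c=wb_1\) at level \(n\), and then
\(u_2a=cb_2\) at level \(n+|u_1|\).  Thus \(ua=wb_1b_2\), and both
sides are legal at \(n\).
\end{proof}

\begin{thm}[Brin]\label{Infinite}
The group \(BV\) is presented by the generators \eqref{Gens} and the
relations \eqref{R1}--\eqref{R5}.  The group \(V\) is presented by
the generators \eqref{Gens} and the relations
\eqref{R1}--\eqref{R6}.
\end{thm}

\begin{proof}
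Call an element of \(G\) a \emph{fraction} if it has the form
\([u][w]^{-1}\) with \(u\) and \(w\) legal and of the same size.
The inverse of a fraction is a fraction.  Each generator is a
fraction, since \([\lambda_0^k]=1\) for all \(k\ge0\) and
\[
v_n=[\lambda_0^{n+1}\lambda_1],\qquad
\pi_n=[\lambda_0^{n+2}\sigma_1],\qquad
\opi_n=[\lambda_0^{n+1}\sigma_0].
\]
Given fractions \([u][w]^{-1}\) and \([y][z]^{-1}\), use Lemma
\ref{Ore} to make \(wa\) and \(yb\) legal and equal in \(\hG\).
Since \(|u|=|w|\) and \(|y|=|z|\), the words \(ua\) and \(zb\) are
also legal.  By Lemma \ref{Sort}(b), these four words have the same
size and \([wa]=[yb]\).  Now \eqref{Product} gives
\[
[u][w]^{-1}\cdot[y][z]^{-1}
=[ua][wa]^{-1}\cdot[yb][zb]^{-1}
=[ua][zb]^{-1}.
\]
Thus every element of \(G\) is a fraction.

By Lemma \ref{Value}, \(\theta\) takes the fraction \([u][w]^{-1}\)
to \(uw^{-1}\).  By Lemma \ref{Sort}(a) and the description of
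\(\Gamma\), the image of \(\theta\) is therefore \(\Gamma\).  If
\(uw^{-1}=1\), then \([u]=[w]\) by Lemma \ref{Sort}(b), so
\(\theta\) is injective.
\end{proof}

\subsection{Two families of generators}

The case \(\e=1\) of \eqref{R5} reads
\begin{equation}\label{Link}
\opi_nv_n=\pi_n\opi_{n+1},\qquad n\ge0,
\end{equation}
and can be solved for either \(\pi_n\) or \(v_n\).  This gives the
two corollaries to Theorem 1 of \cite{brin2}.

\begin{cor}
The relations \eqref{R1} with \(x=\pi\) can be omitted from Theorem
\ref{Infinite}.  Further, either the \(\pi_n\) or the \(v_n\) can be
omitted from the generators, with \eqref{Link} serving as their
definition.
\end{cor}

\begin{proof}
For \(q>m\), conjugate \(\pi_q=\opi_qv_q\opi_{q+1}^{\,-1}\) by
\(v_m\) and use \eqref{R1} for \(v\) and \(\opi\).  The result is
\(v_m^{-1}\pi_qv_m=\pi_{q+1}\).  The second claim is a Tietze
transformation.
\end{proof}

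\section{Finite presentations for \(V\) and \(BV\)}

The 26 relations below are those of Theorem 2 of \cite{brin2}, where
the last two are written as
\(\pi_m=\opi_{m+1}^{\,-1}v_m^{-1}\opi_m\).

\begin{thm}[Brin]\label{Finite}
Make either of the following choices of generators and definitions.
\begin{enumerate}
\item[(i)] The generators are \(v_0,v_1,\opi_0,\opi_1\).  Define
\(x_i=v_0^{1-i}x_1v_0^{i-1}\) for \(x\in\{v,\opi\}\) and \(i\ge2\),
and \(\pi_i=\opi_iv_i\opi_{i+1}^{\,-1}\) for \(i\ge0\).
\item[(ii)] The generators are \(\pi_0,\pi_1,\opi_0,\opi_1\).
Define \(x_i=v_0^{1-i}x_1v_0^{i-1}\) for \(x\in\{\pi,\opi\}\) and
\(i\ge2\), and \(v_i=\opi_i^{\,-1}\pi_i\opi_{i+1}\) for \(i\ge0\),
starting with \(v_0\).
\end{enumerate}
Then \(BV\) is presented by the relations
\begin{itemize}
\item \eqref{R1} with \(x\in\{v,\opi\}\), \(m=1\) and
\(q\in\{2,3\}\),
\item \eqref{R2} with \(m\in\{0,1\}\) and \(q\in\{m+2,m+3\}\),
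\item \eqref{R3} and \eqref{R4} with \(m\in\{0,1\}\),
\item \eqref{R5} with \(m\in\{0,1\}\) and \(\e=-1\).
\end{itemize}
Adding \eqref{R6} with \(m\in\{0,1\}\) gives a presentation of
\(V\).
\end{thm}

\begin{proof}
Let \(K\) be the group so presented.  Its definitions and relations
all hold in \(G\), so by Theorem \ref{Infinite} it suffices to show
that the relations of \(G\) hold in \(K\).

With either choice, \eqref{Link} holds in \(K\) by definition.  The
equality
\begin{equation}\label{Shift}
v_0^{-1}x_iv_0=x_{i+1},\qquad i\ge1,
\end{equation}
holds by definition for \(\opi\) and for one of \(v\) and \(\pi\),
and hence for the other by \eqref{Link}.  This is \eqref{R1} for
\(m=0\).  It shows that in any relation whose subscripts are all
positive, we may raise all the subscripts by one.  Thus each listed
relation holds for every \(m\ge0\), with \(q-m\) unchanged.
Together with \eqref{Link}, this gives all the relations of \(G\)
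other than \eqref{R1} and \eqref{R2}.  For \(x\in\{v,\opi\}\), it
also gives \eqref{R1} when \(q-m\in\{1,2\}\) and \eqref{R2} when
\(q-m\in\{2,3\}\).

Let \(K_r\) be the subgroup generated by
\(v_r,v_{r+1},\opi_r,\opi_{r+1}\).  We now know that
\(x_{q+2}=v_q^{-1}x_{q+1}v_q\) for \(x\in\{v,\opi\}\) and \(q\ge0\).
So \(K_r\) contains \(v_q\) and \(\opi_q\) for all \(q\ge r\), and
by \eqref{Link} it contains \(\pi_q\) for these \(q\) as well.

Conjugation by \(v_m\) agrees with conjugation by \(v_0\) on the
four generators of \(K_{m+1}\), and therefore on all of \(K_{m+1}\).
With \eqref{Shift}, this gives \eqref{R1}.  The element \(\pi_m\)
commutes with the four generators of \(K_{m+2}\), and therefore with
all of \(K_{m+2}\).  This gives \eqref{R2}.
\end{proof}

The four listed instances of \eqref{R2} with \(x=\pi\) were not used
and can be dropped.  A presentation of \(BV\) with 18 relations is
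given in \cite{bbcs}.

\begin{thebibliography}{9}

\bibitem{belk} J.~M. Belk, \emph{Thompson's group \(F\)}, Ph.D.
thesis, Cornell University, 2004, arXiv:0708.3609.

\bibitem{bbcs} T.~Brady, J.~Burillo, S.~Cleary, and M.~Stein,
\emph{Pure braid subgroups of braided Thompson's groups}, Publ. Mat.
\textbf{52} (2008), 57--89, arXiv:math/0603548.

\bibitem{brin1} M.~G. Brin, \emph{The algebra of strand splitting.
I. A braided version of Thompson's group \(V\)}, J. Group Theory
\textbf{10} (2007), 757--788, arXiv:math/0406042.

\bibitem{brin2} M.~G. Brin, \emph{The algebra of strand splitting.
II. A presentation for the braid group on one strand}, Internat. J.
Algebra Comput. \textbf{16} (2006), 203--219, arXiv:math/0406043.

\bibitem{brothier} A.~Brothier, \emph{Forest-skein groups I: between
Vaughan Jones' subfactors and Richard Thompson's groups},
arXiv:2207.03100.

\bibitem{cfp} J.~W. Cannon, W.~J. Floyd, and W.~R. Parry,
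\emph{Introductory notes on Richard Thompson's groups}, Enseign.
Math. (2) \textbf{42} (1996), 215--256.

\bibitem{dehornoy} P.~Dehornoy, \emph{Geometric presentations for
Thompson's groups}, J. Pure Appl. Algebra \textbf{203} (2005),
1--44, arXiv:math/0407096.

\bibitem{kt} Y.~Kodama and A.~Takano, \emph{Presentations of the
cactus Thompson group}, arXiv:2608.07950.

\bibitem{mmn} C.~Mart\'{\i}nez-P\'erez, F.~Matucci, and B.~E.~A.
Nucinkis, \emph{Presentations of generalisations of Thompson's group
\(V\)}, arXiv:1609.07058.

\end{thebibliography}

\end{document}
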